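\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,url}
\usepackage[margin=2.3cm,a4paper]{geometry}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_2}
\newcommand{\LL}{\mathcal L}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[2]{\langle #1\rangle_{#2}}

\title[Milstein-type schemes with jumps: a short proof]{A short convergence proof
for Milstein-type schemes for McKean--Vlasov SDEs with jumps and super-linear
coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

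\begin{document}

\begin{abstract}
Biswas, Kumar, Reisinger and Schwarz showed that a class of tamed Milstein-type
schemes for interacting particle systems with Brownian and Poisson noise converges
in $\mathcal L^2$ with order arbitrarily close to one, uniformly in the number of
particles. Their drift, diffusion and jump coefficients may all grow
super-linearly. We give a short, self-contained proof of this theorem, with the
same rate and slightly weaker hypotheses. The moment bound comes from one
inequality for homogeneous functions. The local errors of all three coefficients
come from one first-order expansion, in which the jumps of a time step are applied
before its continuous motion. No second derivatives of the coefficients and no
It\^o formula for functions of measures are needed.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} McKean--Vlasov equation, Poisson random measure, tamed
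Milstein scheme, interacting particle system, strong convergence.

\medskip
\noindent\textbf{AMS Subject Classifications.} 65C30, 65C35, 60H35.

\section{Introduction}

Let $(\Omega,\mathscr F,\{\mathscr F_t\}_{t\ge0},P)$ satisfy the usual conditions.
Relative to this filtration, let $w$ be an $m$-dimensional Brownian motion and let
$\pi$ be an independent Poisson random measure with intensity $dt\,\nu(dz)$ and
mark space $Z$, where $\nu(Z)<\infty$. Put $\tilde\pi=\pi-dt\,\nu(dz)$. On a fixed
interval $[0,T]$, we are interested in the $\R^d$-valued McKean--Vlasov equation
\begin{equation}\label{eq:mv}
dx_t=b(x_t,\mu_t)\,dt+\sigma(x_t,\mu_t)\,dw_t
+\int_Z\gamma(x_{t-},\mu_t,z)\,\tilde\pi(dt,dz),\qquad \mu_t=\operatorname{Law}(x_t),
\end{equation}
with $\mathscr F_0$-measurable initial value $x_0$. To simulate it, one replaces
the law by an empirical measure. For a configuration
$\x=(x^1,\dots,x^N)\in(\R^d)^N$ and a function $f(x,\mu)$, write
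\[
\mu^{\x}=\frac1N\sum_{j=1}^N\delta_{x^j},\qquad f_i(\x)=f(x^i,\mu^{\x}).
\]
Given independent copies $(x_0^i,w^i,\pi^i)$ of $(x_0,w,\pi)$, the interacting
particle system $X=(X^1,\dots,X^N)$ solves
\begin{equation}\label{eq:ips}
X^i_t=x^i_0+\int_0^tb_i(X_s)\,ds+\int_0^t\sigma_i(X_s)\,dw^i_s
+\int_0^t\!\!\int_Z\gamma_i(X_{s-},z)\,\tilde\pi^i(ds,dz).
\end{equation}
The subject of this article is the error made in discretising \eqref{eq:ips} in
time, with constants that do not depend on $N$.

\subsection*{Existing Results}
Taming was introduced for the Euler scheme in \cite{HJK} and carried over to the
Milstein scheme in \cite{WG}. Tamed Milstein schemes for SDEs with jumps were
studied in \cite{KS17,Kumar}. For particle systems without jumps, a tamed Euler
scheme was analysed in \cite{RES}, and tamed Milstein schemes in
\cite{BRRS,KN,KNRS,ZZG}. With jumps and super-linear coefficients, Euler-type
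schemes are treated in \cite{NBKRR,ZZGjump}.

The theorem proved here is due to Biswas, Kumar, Reisinger and Schwarz
\cite[Theorem 2.1]{BKRS}, as are the scheme and the hypotheses. Their proof, the
only one we know of, derives an It\^o formula for the particle system involving
second-order Lions derivatives, applies it to each coefficient, and estimates the
resulting terms one at a time. Their moment bound also proceeds term by term.

In the absence of jumps, it is known that a first-order Taylor expansion can
replace the It\^o expansion. See \cite{BIK,KS19} for SDEs, and \cite{KN,ZZG} for
particle systems. These are the arguments closest to ours.

\subsection*{Challenges and Novelty}
Over a step of length $h$, all moments of a jump increment are of order $h$. The
quadratic Taylor remainder therefore has $\mathcal L^2$-norm of order $h^{1/2}$
rather than $h$, and the arguments just cited do not apply. We split the increment
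of the scheme into the sum $J$ of its jumps and a continuous part $U$, and we
expand along the route
\[
\y\ \longrightarrow\ \y+J\ \longrightarrow\ \y+J+U .
\]
The first move is an exact telescoping sum over the jump times. Taylor's formula
is used for the second move, where every remainder contains a factor $U$, which is
of size $h^{1/2}$ in all the norms we need. This is Lemma \ref{lem:exp}, and it
covers $b$, $\sigma$ and $\gamma$ at once. Uniformity in $N$ needs only the
triangle inequality, because particle $k$ acts on the coefficients of particle $i$
with weight $1_{\{k=i\}}+1/N$, and these weights sum to $2$.

The other difficulty is the moment bound. The coercivity condition is built from
two homogeneous functions of degree $p$. After a rescaling, the single inequality
\eqref{eq:hom} controls how both change during a step.

\subsection*{Our Contribution}
We prove \cite[Theorem 2.1]{BKRS} in full, using no result of that paper. The
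tools are It\^o's formula for $|x|^p$ and $|x|^2$, the standard moment
inequalities for stochastic integrals, the chain rule for empirical measures, and
existence for SDEs with locally Lipschitz coefficients. The assumption on
second-order Lions derivatives is dropped, and fewer moments are required when the
growth exponent $\eta$ exceeds $8$ (Remark \ref{rem:compare}).

Several ideas are borrowed. From \cite{BKRS} we keep the comparison of the
coercivity expression with its value at the last grid point, and the use of
H\"older's inequality with exponent $\eps+2$. One-step Lyapunov estimates are
developed in \cite{HJ}. Estimating the conditional mean and the mean square of a
local error separately is the principle of Milstein's fundamental theorem; see
\cite{TZ}. Spending the surplus in the monotonicity condition on martingale terms
is familiar from \cite{BIK}.

\subsection*{Notations}
Euclidean and Frobenius norms are written $|\cdot|$, and $E_t$ is conditional
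expectation given $\mathscr F_t$. Measures $\mu$ range over $\mathscr P_2(\R^d)$,
with Wasserstein distance $\W$, and
\[
V=V(x,\mu)=1+|x|+\W(\mu,\delta_0).
\]

To handle both noises together, let $Z_*=\{1,\dots,m\}\sqcup Z$ and let $\nu_*$ be
the sum of counting measure and $\nu$. A function $G$ on $Z_*$ has a restriction
$G^\sigma$ to $\{1,\dots,m\}$ and a restriction $G^\gamma$ to $Z$. If $G$ is
$\R^d$-valued, we view $G^\sigma$ as a $d\times m$ matrix and put
\[
\int G_s\,dM^i_s=\int G_s^\sigma\,dw_s^i+\iint G_s^\gamma(z)\,\tilde\pi^i(ds,dz).
\]
The coefficient $g(x,\mu,\zeta)$, $\zeta\in Z_*$, is defined by $g^\sigma=\sigma$
and $g^\gamma=\gamma$.

We write $|\xi|_r$ for the $\mathcal L^r$-norm of $\xi$ in all its free mark
variables ($z\in Z$, $\zeta\in Z_*$), so that $|\xi|_r=|\xi|$ if there are none.
We also put $\|\xi\|_r=(E|\xi|_r^r)^{1/r}$. Since $\nu_*$ is finite, both norms
increase with $r$ up to a constant factor. It\^o's isometry reads
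$E|\int G\,dM^i|^2=\int\|G_s\|_2^2\,ds$.

The configuration with $v$ in position $k$ and zeros elsewhere is $\iota_kv$. Set
\[
a_{ik}=1_{\{k=i\}}+\frac1N,\qquad
[\x]=[\x]_{ik}=|x^i|+|x^k|+\Big(\frac1N\sum_{j}|x^j|^2\Big)^{1/2}.
\]
For a random configuration $\xi$ and $r\ge2$,
\begin{equation}\label{eq:avg}
\sum_ka_{ik}=2,\qquad [\iota_kv]\le3|v|,\qquad
\|[\xi]\|_r\le3\max_j\|\xi^j\|_r .
\end{equation}
The constants $C$ (in hypotheses) and $K$ (in estimates) do not depend on $N$, on
the number $n$ of steps, on particle indices or on time. The value of $K$ may
change from line to line.

\section{Main Result and Pre-requisites}

Fix $\eta>0$, $\eps\in(0,1)$ and an exponent $p$ with
\begin{equation}\label{eq:p}
p\ge r_0(\eta+2),\qquad\text{where}\quad r_0=\frac{2(\eps+2)(\eta+1)}{\eps}.
\end{equation}
In particular $p>6(\eta+1)(\eta+2)$.

\subsection{Well-posedness}
For $x,a,v\in\R^d$, $S\in\R^{d\times m}$ and $G:Z_*\to\R^d$, define
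\begin{align*}
F_1(x,a,S)&=p|x|^{p-2}x\cdot a+\tfrac12p(p-1)|x|^{p-2}|S|^2,\\
F_2(x,v)&=p(p-1)|v|^2\int_0^1(1-\theta)|x+\theta v|^{p-2}\,d\theta,\\
\LL(x,a,G)&=F_1(x,a,G^\sigma)+\int_ZF_2(x,G^\gamma(z))\,\nu(dz).
\end{align*}
The coefficients are measurable. For each $\zeta$, the functions $b$ and
$g(\cdot,\cdot,\zeta)$ have jointly continuous derivatives $\partial_x$ in the
state and $\partial_\mu$ in the measure, the latter in the sense of Lions.
Inequalities between coefficients are required for all values of their arguments.

\begin{asump}\label{A1}
We have $E|x_0|^p<\infty$, and for some $\alpha>1$:
\begin{enumerate}
\item $2(x-x')\cdot(b(x,\mu)-b(x',\mu'))+\alpha|g(x,\mu)-g(x',\mu')|_2^2
\le C\{|x-x'|^2+\W^2(\mu,\mu')\}$;
\item $\LL(x,b(x,\mu),g(x,\mu))\le CV^p$.
\end{enumerate}
\end{asump}

\begin{asump}\label{A2}
There is a function $\bar C$ on $Z_*$ with $|\bar C|_p<\infty$ such that:
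\begin{enumerate}
\item $|b(x,\mu)-b(x',\mu')|\le C\{(1+|x|+|x'|)^\eta|x-x'|+\W(\mu,\mu')\}$;
\item $|\gamma(x,\mu)|_p^p\le CV^{p+\eta/2}$ and
$|\partial_x\gamma(x,\mu)|_p^p\le CV^{\eta/2}$;
\item $|\partial_\mu b(x,\mu,y)|\le C$ and
$|\partial_\mu g(x,\mu,y,\zeta)|\le\bar C(\zeta)$;
\item for $f=b$ and $f=g$,
\begin{multline*}
|\partial_xf(x,\mu)-\partial_xf(x',\mu')|_2
+|\partial_\mu f(x,\mu,y)-\partial_\mu f(x',\mu',y')|_2\\
\le C\{(1+|x|+|x'|)^\eta|x-x'|+|y-y'|+\W(\mu,\mu')\}.
\end{multline*}
\end{enumerate}
\end{asump}

The next fact is known (compare \cite{NBKRR}); its short proof is recalled in
Appendix \ref{app}.

\begin{prop}\label{prop:X}
Under Assumptions \ref{A1} and \ref{A2}, the system \eqref{eq:ips} has a unique
solution, and $E|X^i_t|^p\le K$ for all $i$ and $t\in[0,T]$.
\end{prop}

\subsection{Milstein-type Scheme and Main Result}
Introduce the $d\times m$ matrices
\[
D_x(x,\mu,\zeta)=\partial_xg(x,\mu,\zeta)\,\sigma(x,\mu),\qquad
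D_\mu(x,\mu,y,\zeta)=\partial_\mu g(x,\mu,y,\zeta)\,\sigma(y,\mu).
\]
For each $n$, let $\hat b$, $\hat g=(\hat\sigma,\hat\gamma)$, $\hat D_x$,
$\hat D_\mu$ be measurable (``tamed'') substitutes for $b$, $g$, $D_x$, $D_\mu$.
Their dependence on $n$ is not displayed.

Take a grid $0=t_0<\dots<t_n=T$ with steps at most $h=C_0/n$, where $C_0$ is
fixed; for the uniform grid, $C_0=T$. For $s\in(t_j,t_{j+1}]$ put
$\kappa=\kappa(s)=t_j$. We denote the scheme by $Y=(Y^1,\dots,Y^N)$ and write
$\y=Y_\kappa$ throughout. The symbols $\hat b_k,\hat g_k,\hat\sigma_k,\hat\gamma_k$
and $V_k$, when no configuration is shown, are evaluated at $\y$. Define the
following functions of $\zeta\in Z_*$:
\begin{align}
\hat A_{ik}&=1_{\{k=i\}}\hat D_x(y^i,\mu^{\y})+\frac1N\hat D_\mu(y^i,\mu^{\y},y^k),
\qquad
\hat B_{ik}(z)=\hat g_i(\y+\iota_k\hat\gamma_k(z))-\hat g_i(\y),\label{eq:AB}\\
H^i_s&=\sum_k\hat A_{ik}(w^k_s-w^k_\kappa)
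+\sum_k\int_{(\kappa,s)}\int_Z\hat B_{ik}(z)\,\pi^k(du,dz).\label{eq:H}
\end{align}
The scheme is given, one step after another, by
\begin{equation}\label{eq:scheme}
Y^i_t=x^i_0+\int_0^t\hat b_i(Y_{\kappa(s)})\,ds+\int_0^tG^i_s\,dM^i_s,
\qquad G^i_s=\hat g_i(Y_{\kappa(s)})+H^i_s .
\end{equation}
This is the scheme of \cite[Section 2.2]{BKRS}. The corrections
$\widehat\sigma_1+\widehat\sigma_2$ and $\widehat\gamma_1+\widehat\gamma_2$ of that
paper are $H^{i,\sigma}$ and $H^{i,\gamma}$.

\begin{asump}\label{A3}
For every $n$:
\begin{enumerate}
\item $\LL(x,\hat b(x,\mu),\hat g(x,\mu))\le CV^p$;
\item with $V=V(x,\mu)$,
\begin{align*}
|\hat b|&\le Cn^{1/3}V,&
|\hat\sigma|+|\hat D_x^\sigma|_p+|\hat D_\mu^\sigma|_p&\le Cn^{1/6}V,\\
|\hat\gamma|_p&\le Cn^{1/(4p)}V,&
|\hat D_x^\gamma|_p+|\hat D_\mu^\gamma|_p&\le Cn^{1/4}V;
\end{align*}
\item $|\hat f|_p\le C|f|_p$ for $f=b,\sigma,\gamma,D_x,D_\mu$;
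\item $|\hat g(x,\mu,\zeta)-\hat g(x,\mu',\zeta)|
\le C|g(x,\mu,\zeta)-g(x,\mu',\zeta)|$.
\end{enumerate}
\end{asump}

Let $A_{ik}$ and $B_{ik}$ be defined by \eqref{eq:AB} with $D_x,D_\mu,g_i$ in place
of $\hat D_x,\hat D_\mu,\hat g_i$; the jump $\hat\gamma_k(z)$ remains tamed. Put
\[
\rho=n^{-1/(\eps+2)},\qquad\text{so that}\qquad
h^{1/2}\le Kh^{1/(\eps+2)}\le K\rho .
\]

\begin{asump}\label{A4}
On every step, and for all $i,k$:
\begin{enumerate}
\item $\|b_i(\y)-\hat b_i\|_2+\|g_i(\y)-\hat g_i\|_2\le Ch^{1/2}\rho$;
\item $\|A_{ik}-\hat A_{ik}\|_2+\|B_{ik}-\hat B_{ik}\|_2\le Ca_{ik}\rho$.
\end{enumerate}
\end{asump}

\begin{theorem}\label{thm:main}
Let \eqref{eq:p} and Assumptions \ref{A1} to \ref{A4} hold. Then, with $K$
independent of $n$ and $N$,
\[
\max_{1\le i\le N}\ \sup_{t\in[0,T]}E|X^i_t-Y^i_t|^2\le Kn^{-1-\frac2{\eps+2}} .
\]
\end{theorem}

\begin{rem}\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{BKRS}, with $p=\bar p$. Each of
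our assumptions follows from those of that paper, up to the values of constants:
\begin{center}
\begin{tabular}{l|l}
Here & Assumptions in \cite{BKRS}\\ \hline
\ref{A1}: initial value; (a); (b) & 2.1; 2.2; 2.5\\
\ref{A2}: (a); (b); (c); (d) & 2.10; 2.11 and 2.12; 2.8; 2.13\\
\ref{A3}: (a); (b) and (c); (d) & 2.6; 2.7; 2.9\\
\ref{A4}: (a); the $A$-term of (b) & 2.15; 2.16\\
\ref{A4}: the $B$-term of (b) & 2.18 if $k\ne i$; 2.15 and 2.17 if $k=i$
\end{tabular}
\end{center}
In \ref{A2}(d) we have raised all the exponents to $\eta$, which weakens the
condition. For $B_{ii}$, apply the triangle inequality to its two summands and use
the second and fourth inequalities of Assumption 2.17 together with Assumption
2.15. Assumption 2.14, on $\partial_\mu^2$, is not needed. The condition on
$\bar p$ in \cite{BKRS} is \eqref{eq:p} with the factor $2$ in $r_0$ replaced by
$\max\{2,\eta/8+1\}$. Two conventions that we state explicitly are used throughout
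\cite{BKRS}: steps have length $O(1/n)$, and the coefficients are continuously
differentiable (there, twice).
\end{rem}

\subsection{Pre-requisites}
The three lemmas below are routine and are proved in Appendix \ref{app}.

\begin{lem}\label{lem:int}
Let $r\ge2$ and $\kappa\le s\le\kappa+h$. For predictable integrands $\phi$,
\begin{gather*}
E_\kappa\Big|\int_\kappa^s\phi_u\,dw^k_u\Big|^r
\le Kh^{r/2-1}\int_\kappa^sE_\kappa|\phi_u|^r\,du,\\
E_\kappa\Big|\int_\kappa^s\!\!\int_Z\phi_u\,d\tilde\pi^k\Big|^r
+E_\kappa\Big|\int_\kappa^s\!\!\int_Z\phi_u\,d\pi^k\Big|^r
\le K\int_\kappa^sE_\kappa|\phi_u|_r^r\,du .
\end{gather*}
\end{lem}

When $\phi$ also depends on $\zeta$, we apply this for each $\zeta$ and then
integrate against $\nu_*$.

\begin{lem}\label{lem:ito}
If $d\xi_s=a_s\,ds+G_s\,dM^i_s$ and $\int_0^T(|a_s|+|G_s|_p^p)\,ds<\infty$ almost
surely, then
\[
|\xi_t|^p\le|\xi_0|^p+\int_0^t\LL(\xi_s,a_s,G_s)\,ds
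+\text{a local martingale started at }0 .
\]
Moreover, both $F=F_1$ and $F=F_2$ satisfy
\begin{equation}\label{eq:hom}
|F(u+v)-F(u)|\le K\big(|u|^{p-1}|v|+|v|^p\big).
\end{equation}
\end{lem}

\begin{lem}\label{lem:coef}
Under Assumptions \ref{A1}(a) and \ref{A2},
\begin{equation}\label{eq:growth}
|b|\le KV^{\eta+1},\qquad |g|_p\le KV^{1+\eta/2},\qquad
|\gamma|_p\le KV^2,\qquad |\partial_xg|_p\le KV^{\eta/2}.
\end{equation}
For $f=b$ and $f=g$, the Jacobian of $f_i$ with respect to $x^k$ is
\begin{equation}\label{eq:chain}
\partial_kf_i(\x)=1_{\{k=i\}}\partial_xf(x^i,\mu^{\x})
+\frac1N\partial_\mu f(x^i,\mu^{\x},x^k),
\end{equation}
and it satisfies
\begin{equation}\label{eq:der}
\begin{split}
|\partial_kf_i(\x)|_2&\le Ka_{ik}(1+[\x])^\eta,\\
|\partial_kf_i(\x)-\partial_kf_i(\x')|_2
&\le Ka_{ik}(1+[\x]+[\x'])^\eta\,[\x-\x'] .
\end{split}
\end{equation}
\end{lem}

From now on, the hypotheses of Theorem \ref{thm:main} are in force.

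\section{Moment Bound of the Scheme}

Write $\cn{\xi}{r}=(E_\kappa|\xi|^r)^{1/r}$, with any marks held fixed. Lemma
\ref{lem:int} and Minkowski's inequality give, for $2\le r\le p$,
\begin{equation}\label{eq:Hbound}
\cn{H^i_s(\zeta)}{r}\le K\sum_k\Big\{h^{1/2}|\hat A_{ik}(\zeta)|
+h^{1/r}|\hat B_{ik}(\cdot,\zeta)|_r\Big\}.
\end{equation}
For $k\ne i$, the jump in $\hat B_{ik}$ changes only the measure argument. So
Assumptions \ref{A3}(d) and \ref{A2}(c), with \eqref{eq:chain}, give
\begin{equation}\label{eq:Bik}
|\hat B_{ik}(z,\zeta)|\le KN^{-1}\bar C(\zeta)\,|\hat\gamma_k(z)|\qquad(k\ne i).
\end{equation}
For $k=i$ we always bound the two summands of $\hat B_{ii}$ separately, using
\begin{equation}\label{eq:Bii}
V_i(\y+\iota_i\hat\gamma_i(z))\le V_i+2|\hat\gamma_i(z)| .
\end{equation}

\begin{lem}\label{lem:step}
Let $\lambda=n^{1/(4p)}$ and $\Delta=Y^i_s-y^i$. For $r\in\{2,p\}$,
\begin{align}
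\cn{\Delta}{r}+n^{-1/6}\cn{H^{i,\sigma}_s}{r}
&\le K\big(n^{-1/3}+n^{-1/r}\lambda\big)V_i,\label{eq:step1}\\
\big|\cn{H^{i,\gamma}_s}{r}\big|_p
&\le K\big(n^{-1/4}+n^{-1/r}\lambda^2\big)V_i.\label{eq:step2}
\end{align}
\end{lem}

\begin{proof}
Since $N^{-1}\sum_kV_k\le2V_i$, Assumption \ref{A3}(b), \eqref{eq:Bik} and
\eqref{eq:Bii} yield
\begin{align*}
\sum_k|\hat A^\sigma_{ik}|_p&\le Kn^{1/6}V_i,&
\sum_k|\hat B^\sigma_{ik}|_p&\le Kn^{1/6}\lambda V_i,\\
\sum_k|\hat A^\gamma_{ik}|_p&\le Kn^{1/4}V_i,&
\sum_k|\hat B^\gamma_{ik}|_p&\le K\lambda^2V_i .
\end{align*}
Taking the $\mathcal L^p$-norm of \eqref{eq:Hbound} over $\{1,\dots,m\}$, and then
over $Z$, gives the two bounds on $H^i_s$. As $n^{-1/r}\lambda^2\le1$, they imply
$\cn{G^{i,\sigma}_u}{r}\le Kn^{1/6}V_i$ and
$|\cn{G^{i,\gamma}_u}{r}|_r\le K\lambda V_i$ throughout the step. By
\eqref{eq:scheme} and Lemma \ref{lem:int},
\[
\cn{\Delta}{r}\le K\big(hn^{1/3}+h^{1/2}n^{1/6}+h^{1/r}\lambda\big)V_i,
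\]
which completes \eqref{eq:step1}.
\end{proof}

\begin{lem}\label{lem:moment}
We have $E|Y^i_t|^p\le K$ for all $i$ and $t\in[0,T]$. Consequently
$\|V_i\|_p\le K$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:freeze}
E_\kappa\big|\LL(Y^i_s,\hat b_i,G^i_s)-\LL(y^i,\hat b_i,\hat g_i)\big|\le KV_i^p .
\end{equation}
For the $F_1$-part of $\LL$, use
$F_1(x,a,S)=n^{1/3}F_1(x,n^{-1/3}a,n^{-1/6}S)$ and apply \eqref{eq:hom} with
\[
u=(y^i,\,n^{-1/3}\hat b_i,\,n^{-1/6}\hat\sigma_i),\qquad
v=(\Delta,\,0,\,n^{-1/6}H^{i,\sigma}_s).
\]
Here $u$ is $\mathscr F_\kappa$-measurable and $|u|\le KV_i$. By \eqref{eq:step1}
with $r=2$ and $r=p$,
\[
E_\kappa|v|\le Kn^{-1/3}V_i,\qquad
E_\kappa|v|^p\le K(n^{-p/3}+n^{-3/4})V_i^p\le Kn^{-1/3}V_i^p .
\]
These bounds cancel the factor $n^{1/3}$, so this part is at most $KV_i^p$.

For the $F_2$-part, apply \eqref{eq:hom} with $u=(y^i,\hat\gamma_i(z))$ and
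$v=(\Delta,H^{i,\gamma}_s(z))$. Again $u$ is $\mathscr F_\kappa$-measurable, and
$|u|_p\le K\lambda V_i$. Lemma \ref{lem:step} gives
$|\cn{v}{2}|_p\le Kn^{-1/4}V_i$ and $|\cn{v}{p}|_p\le KV_i$. By H\"older's
inequality in $z$, this part is at most
\[
K|u|_p^{p-1}\,|\cn{v}{2}|_p+K|\cn{v}{p}|_p^p
\le K(\lambda^{p-1}n^{-1/4}+1)V_i^p\le KV_i^p .
\]
This proves \eqref{eq:freeze}.

By \eqref{eq:freeze} and Assumption \ref{A3}(a), the positive part of
$\LL(Y^i_s,\hat b_i,G^i_s)$ has conditional expectation at most $KV_i^p$. Let
$m_j=\max_iE|Y^i_{t_j}|^p$. If $m_j<\infty$, then $EV_i^p\le K(1+m_j)$ on the step
starting at $t_j$. Lemma \ref{lem:ito}, localisation and Fatou's lemma now give
\[
1+E|Y^i_t|^p\le(1+Kh)(1+m_j),\qquad t\in[t_j,t_{j+1}].
\]
By induction, $1+E|Y^i_t|^p\le(1+Kh)^n(1+E|x_0|^p)\le K$.
\end{proof}

\section{Rate of Convergence}

Within a step, write $Y_s=\y+J_s+U_s$, where
\[
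J^k_s=\int_\kappa^s\!\!\int_ZG^{k,\gamma}_u(z)\,\pi^k(du,dz),\qquad
U^k_s=\int_\kappa^s\Big(\hat b_k-\int_ZG^{k,\gamma}_u\,d\nu\Big)du
+\int_\kappa^sG^{k,\sigma}_u\,dw^k_u .
\]
Let $\tilde U^k_s=U^k_s-\hat\sigma_k(w^k_s-w^k_\kappa)$.

\begin{lem}\label{lem:size}
For $2\le r\le r_0$,
\begin{gather*}
\|\hat b_k\|_r+\|\hat g_k\|_r+\|G^k_s\|_r\le K,\qquad
\|H^k_s\|_r+\|J^k_s\|_r\le Kh^{1/r},\\
\|U^k_s\|_r\le Kh^{1/2},\qquad \|\tilde U^k_s\|_r\le Kh^{1/2+1/r}.
\end{gather*}
\end{lem}

\begin{proof}
Assumptions \ref{A3}(c) and \ref{A2}(c), with \eqref{eq:growth} and
\eqref{eq:Bik}, give
\[
|\hat b_k|+|\hat g_k|_p\le KV_k^{\eta+1},\qquad
|\hat A_{ik}|_p\le Ka_{ik}(V_i+V_k)^{\eta+1},\qquad
|\hat B_{ik}|_p\le KN^{-1}V_k^2\quad(k\ne i).
\]
By \eqref{eq:Bii}, $|\hat B_{ii}(z,\cdot)|_p\le K(V_i+|\hat\gamma_i(z)|)^{1+\eta/2}$.
Since $r(1+\eta/2)\le p$, it follows that
\[
|\hat B_{ii}|_r\le K(V_i+|\hat\gamma_i|_p)^{1+\eta/2}\le KV_i^{\eta+2}.
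\]
No exponent above exceeds $\eta+2$, and $r(\eta+2)\le p$. Hence Lemma
\ref{lem:moment} gives $\|\hat b_k\|_r+\|\hat g_k\|_r\le K$ and
$\|\hat A_{ik}\|_r+\|\hat B_{ik}\|_r\le Ka_{ik}$. Now \eqref{eq:Hbound} gives
$\|H^i_s\|_r\le Kh^{1/r}$, and so $\|G^i_s\|_r\le K$. The remaining bounds follow
from Lemma \ref{lem:int}, because the Brownian integrand of $\tilde U^k$ is
$H^{k,\sigma}$.
\end{proof}

Call $W\ge1$ a \emph{weight} if $\|W\|_{r_0}\le K$. It may depend on $k$ and on a
mark $z$. By \eqref{eq:avg} and Lemmas \ref{lem:moment} and \ref{lem:size}, we
obtain a weight by adding to $1$ any of
$[\y]$, $[J_u]$, $[U_u]$, $|\hat\sigma_k|$, $|\hat\gamma_k(z)|$,
$|G^{k,\gamma}_u(z)|$. The choice of $r_0$ means that
$\frac{\eta+1}{r_0}+\frac1{\eps+2}=\frac12$. For a weight $W$, H\"older's
inequality therefore gives
\begin{equation}\label{eq:holder}
\|W^\eta\,\xi\,\xi'\|_2\le K\|\xi\|_{r_0}\|\xi'\|_{\eps+2}.
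\end{equation}

The next lemma is the heart of the proof. For $f=b$ and $f=g$, set
\[
I^i_sf=\sum_k\partial_kf_i(\y)\,\hat\sigma_k(w^k_s-w^k_\kappa)
+\sum_k\int_\kappa^s\!\!\int_Z
\big\{f_i(\y+\iota_k\hat\gamma_k(z))-f_i(\y)\big\}\,\pi^k(du,dz).
\]

\begin{lem}\label{lem:exp}
For $f=b$ and $f=g$, we have
$\|f_i(Y_s)-f_i(\y)-I^i_sf\|_2\le Kh^{1/2}\rho$.
\end{lem}

\begin{proof}
\emph{The move from $\y$ to $\y+J_s$.} Almost surely, the measures $\pi^k$ have
finitely many atoms in $[0,T]\times Z$, no two of them at the same time.
Telescoping over these times gives
\[
f_i(\y+J_s)-f_i(\y)=\sum_k\int_\kappa^s\!\!\int_Z
\big\{f_i(\y+J_{u-}+\iota_kG^{k,\gamma}_u(z))-f_i(\y+J_{u-})\big\}\,\pi^k(du,dz).
\]
Subtracting the second sum in $I^i_sf$ leaves $\sum_k\iint R_k\,d\pi^k$, where
\[
R_k(u,z)=\int_0^1\Big\{
\partial_kf_i\big(\y+J_{u-}+\theta\iota_kG^{k,\gamma}_u(z)\big)G^{k,\gamma}_u(z)
-\partial_kf_i\big(\y+\theta\iota_k\hat\gamma_k(z)\big)\hat\gamma_k(z)\Big\}\,d\theta .
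\]
Since $G^{k,\gamma}_u-\hat\gamma_k=H^{k,\gamma}_u$, the bounds \eqref{eq:der} give,
for fixed $u$ and $z$,
\[
|R_k(u,z)|_2\le Ka_{ik}W^{\eta+1}\big([J_{u-}]+|H^{k,\gamma}_u(z)|\big),
\]
where $W=1+[\y]+[J_{u-}]+|\hat\gamma_k(z)|+|G^{k,\gamma}_u(z)|$. For fixed $u$ we
have $J_{u-}=J_u$ almost surely, so $W$ is a weight. By \eqref{eq:holder} with
$\xi=W$ and by Lemma \ref{lem:size}, $\|R_k(u,\cdot)\|_2\le Ka_{ik}\rho$. Lemma
\ref{lem:int} then gives $\|\iint R_k\,d\pi^k\|_2\le Ka_{ik}h^{1/2}\rho$. Sum over
$k$.

\emph{The move from $\y+J_s$ to $Y_s$.} Subtracting the first sum in $I^i_sf$ from
$f_i(\y+J_s+U_s)-f_i(\y+J_s)$ leaves
\[
R=\sum_k\int_0^1\big\{\partial_kf_i(\y+J_s+\theta U_s)-\partial_kf_i(\y)\big\}
U^k_s\,d\theta+\sum_k\partial_kf_i(\y)\,\tilde U^k_s .
\]
By \eqref{eq:der}, with the weight $W=1+[\y]+[J_s]+[U_s]$,
\[
|R|_2\le K\sum_ka_{ik}W^\eta\Big\{|U^k_s|\big([J_s]+[U_s]\big)+|\tilde U^k_s|\Big\}.
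\]
Lemma \ref{lem:size} gives $\|U^k_s\|_{r_0}\le Kh^{1/2}$,
$\|[J_s]+[U_s]\|_{\eps+2}\le K\rho$ and
$\|\tilde U^k_s\|_{\eps+2}\le Kh^{1/2}\rho$. So \eqref{eq:holder} yields
$\|R\|_2\le Kh^{1/2}\rho$.
\end{proof}

\begin{lem}\label{lem:local}
With $\beta^i_s=b_i(Y_s)-b_i(\y)$,
\[
\|\beta^i_s\|_2\le Kh^{1/2},\qquad
\|E_\kappa\beta^i_s\|_2\le Kh^{1/2}\rho,\qquad
\|g_i(Y_s)-G^i_s\|_2\le Kh^{1/2}\rho .
\]
\end{lem}

\begin{proof}
The two integrands with index $k$ in $I^i_sb$ are $\mathscr F_\kappa$-measurable.
By \eqref{eq:der}, they are bounded by $Ka_{ik}W^{\eta+1}$ for a weight $W$, so
their $\|\cdot\|_2$-norms are at most $Ka_{ik}$. Hence $\|I^i_sb\|_2\le Kh^{1/2}$.
Only the compensators of the $\pi^k$ contribute to the conditional mean, so
$\|E_\kappa I^i_sb\|_2\le Kh\le Kh^{1/2}\rho$. Lemma \ref{lem:exp} now gives the
first two claims.

For the third, by Lemma \ref{lem:exp} and Assumption \ref{A4}(a), it suffices to
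show that $\|I^i_sg-H^i_s\|_2\le Kh^{1/2}\rho$. By \eqref{eq:chain},
$A_{ik}=\partial_kg_i(\y)\sigma_k(\y)$. With $S_k=\hat\sigma_k-\sigma_k(\y)$, Lemma
\ref{lem:int} therefore gives
\[
\|I^i_sg-H^i_s\|_2\le Kh^{1/2}\sum_k\Big\{\|\partial_kg_i(\y)S_k\|_2
+\|A_{ik}-\hat A_{ik}\|_2+\|B_{ik}-\hat B_{ik}\|_2\Big\}.
\]
The last two terms are at most $Ca_{ik}\rho$ by Assumption \ref{A4}(b). For the
first, $|S_k|\le K(1+[\y])^{1+\eta/2}$ and $5\eta+2\le p$. So \eqref{eq:der}, the
Cauchy--Schwarz inequality and Assumption \ref{A4}(a) give
\[
\|\partial_kg_i(\y)S_k\|_2^2
\le Ka_{ik}^2\,\|(1+[\y])^{2\eta}S_k\|_2\,\|S_k\|_2
\le Ka_{ik}^2h^{1/2}\rho\le Ka_{ik}^2\rho^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e=X-Y$ and $\delta=h\rho^2=C_0n^{-1-2/(\eps+2)}$, and note that
$h^2\le K\delta$. Fix $i$ and put
\[
\varphi(t)=\max_j\sup_{s\le t}\|e^j_s\|_2^2,\qquad
Q_s=\|g_i(X_s)-G^i_s\|_2^2,\qquad c=\frac{\alpha-1}2 .
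\]
Both $\varphi$ and $Q$ are bounded, by Proposition \ref{prop:X},
\eqref{eq:growth} and Lemmas \ref{lem:moment} and \ref{lem:size}. It\^o's formula
for $|e^i|^2$ gives
\[
\|e^i_t\|_2^2=\int_0^t\Big\{2E\big[e^i_s\cdot(b_i(X_s)-\hat b_i)\big]+Q_s\Big\}\,ds .
\]
Since $1+c<\alpha$, Young's inequality and Lemma \ref{lem:local} give
$(1+c)Q_s\le\alpha\|g_i(X_s)-g_i(Y_s)\|_2^2+K\delta$. Write
\begin{equation}\label{eq:split}
b_i(X_s)-\hat b_i=\{b_i(X_s)-b_i(Y_s)\}+\beta^i_s+\{b_i(\y)-\hat b_i\}.
\end{equation}
Using Assumption \ref{A1}(a) for the first term and Assumption \ref{A4}(a) for the
last, we obtain
\begin{equation}\label{eq:energy}
\|e^i_t\|_2^2+c\int_0^tQ_s\,ds
\le K\int_0^t(\varphi(s)+\delta)\,ds+2\int_0^tE[e^i_s\cdot\beta^i_s]\,ds .
\end{equation}
By Lemma \ref{lem:local} and Young's inequality,
\begin{equation}\label{eq:cross}
2E[e^i_s\cdot\beta^i_s]
=2E[e^i_\kappa\cdot E_\kappa\beta^i_s]+2E[(e^i_s-e^i_\kappa)\cdot\beta^i_s]
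\le\varphi(s)+K\delta+\frac c{2h}\|e^i_s-e^i_\kappa\|_2^2 .
\end{equation}

It remains to estimate the increment of $e^i$. With $[\cdot]=[\cdot]_{ii}$,
Assumption \ref{A2}(a) gives
\[
|b_i(X_u)-b_i(Y_u)|^2\le K(1+[X_u]+[Y_u])^{2\eta+1}[e_u].
\]
As $4\eta+2\le p$, the expectation of the right side is at most
$K\varphi(u)^{1/2}$, by the Cauchy--Schwarz inequality. Thus \eqref{eq:split} shows
that $\|b_i(X_u)-\hat b_i\|_2^2\le K(\varphi(u)^{1/2}+h)$. By It\^o's isometry and
$h\varphi^{1/2}\le\varphi+h^2$,
\[
\frac c{2h}\|e^i_s-e^i_\kappa\|_2^2
\le c\int_\kappa^s\|b_i(X_u)-\hat b_i\|_2^2\,du+\frac ch\int_\kappa^sQ_u\,du
\le K(\varphi(s)+\delta)+\frac ch\int_\kappa^sQ_u\,du .
\]
Insert this and \eqref{eq:cross} in \eqref{eq:energy}. Because
$\int_0^t\int_{\kappa(s)}^sQ_u\,du\,ds\le h\int_0^tQ_u\,du$, the terms in $Q$ are
absorbed by the left side. Taking the supremum over $i$ and over times up to $t$
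leaves
\[
\varphi(t)\le K\delta+K\int_0^t\varphi(s)\,ds .
\]
Gr\"onwall's inequality gives $\varphi(T)\le K\delta$.
\end{proof}

\appendix
\section{Proofs of the Auxiliary Results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:int}]
For $r\ge2$, the Burkholder--Davis--Gundy inequality and Kunita's inequality (see
\cite[Section 4.4]{App}, and \cite{MR} for general mark spaces) state that
\begin{gather*}
E\Big|\int\phi_u\,dw^k_u\Big|^r\le KE\Big(\int|\phi_u|^2\,du\Big)^{r/2},\\
E\Big|\iint\phi_u\,d\tilde\pi^k\Big|^r
\le KE\Big(\int|\phi_u|_2^2\,du\Big)^{r/2}+KE\int|\phi_u|_r^r\,du .
\end{gather*}
Apply H\"older's inequality to these bounds and to the compensator
$\iint\phi_u\,d\nu\,du$, using $\nu(Z)<\infty$ and $h\le C_0$. The conditional
form follows on multiplying $\phi$ by the indicator of an event in
$\mathscr F_\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
The Hessian of $|x|^p$ is at most $p(p-1)|x|^{p-2}$ times the identity. So the
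drift and Brownian terms in It\^o's formula are bounded by $F_1$. By Taylor's
formula, the compensated jump term satisfies
\[
|x+v|^p-|x|^p-p|x|^{p-2}x\cdot v\le F_2(x,v).
\]
This proves the first claim. Since $p>4$, each of $F_1,F_2$ is $C^1$, and each is
positively homogeneous of degree $p$ in all its arguments jointly. Hence
$|\nabla F(u)|\le K|u|^{p-1}$, and the mean value theorem gives \eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
Assumptions \ref{A1}(a) and \ref{A2}(a) together give
\[
|g(x,\mu)-g(x',\mu')|_2^2\le K\{(1+|x|+|x'|)^\eta|x-x'|^2+\W^2(\mu,\mu')\}.
\]
From this and \ref{A2}(a), we get $|b|\le KV^{\eta+1}$ and
$|\sigma|\le KV^{1+\eta/2}$. Applying Fatou's lemma to difference quotients, we
also get $|\partial_xb|+|\partial_xg|_2^2\le K(1+|x|)^\eta$. The rest of
\eqref{eq:growth} follows from \ref{A2}(b), since
$\eta/(2p)\le\min\{1,\eta/2\}$.

Formula \eqref{eq:chain} is the chain rule for empirical measures: if $F$ is
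differentiable in the sense of Lions, then
$\partial_{x^k}F(\mu^{\x})=N^{-1}\partial_\mu F(\mu^{\x},x^k)$
\cite[Proposition 5.35]{CD}. The first bound in \eqref{eq:der} now follows from
\ref{A2}(c). The second follows from \ref{A2}(d) and
$\W^2(\mu^{\x},\mu^{\x'})\le N^{-1}\sum_j|x^j-x'^j|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
By \eqref{eq:der}, the maps $b_i$ and $g_i$ are locally Lipschitz on $(\R^d)^N$,
the latter with values in $\mathcal L^2(\nu_*)$. So \eqref{eq:ips} has a unique
solution up to an explosion time. Let $\tau_R$ be the first time at which
$\max_j|X^j_t|>R$, and put $\psi(t)=\max_iE|X^i_{t\wedge\tau_R}|^p$. Lemma
\ref{lem:ito} and Assumption \ref{A1}(b) show that $\psi$ is bounded and that
\[
\psi(t)\le E|x_0|^p+K\int_0^t(1+\psi(s))\,ds .
\]
Hence $\psi\le K$ uniformly in $R$ and $N$. Then $P(\tau_R\le T)\le KNR^{-p}$,
which excludes explosion, and Fatou's lemma gives the moment bound.
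\end{proof}

\end{document}
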